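\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PS}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The non-autonomous Weinstein conjecture]{The non-autonomous Weinstein conjecture for overtwisted contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a closed overtwisted contact manifold of any dimension, every sufficiently long positive contact isotopy starting at the identity has a discriminant point. This extends the theorems of Hofer and Albers--Hofer from Reeb flows to time-dependent Hamiltonians and answers a question of Arlove and Cant for these manifolds. We also prove that a positive isotopy cannot displace an overtwisted disc before a discriminant point has appeared.
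\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\xi=\ker\alpha)$ be a closed connected contact manifold of dimension $2n+1\geq 3$. A contact isotopy $(\varphi_t)$ with $\varphi_0=\id$ is \textit{positive} if its Hamiltonian $h_t=\alpha(\dot\varphi_t)\circ\varphi_t^{-1}$ is positive. These isotopies underlie the notion of orderability of Eliashberg and Polterovich \cite{EP}, and the autonomous ones are the Reeb flows. A \textit{discriminant point} of $\varphi_t$ is a point $x$ with $\varphi_t(x)=x$ and $(\varphi_t^*\alpha)_x=\alpha_x$. We call it \textit{contractible} if the loop $(\varphi_s(x))_{s\in[0,t]}$ is contractible. For a Reeb flow, the discriminant points at time $t>0$ are the points on closed orbits of period $t$.

If $\xi$ is overtwisted, every Reeb flow has a contractible closed orbit. This is due to Hofer \cite{Hofer} in dimension $3$, and follows from Albers--Hofer \cite{AH} and \cite{BEM} in general. Time-dependent positive isotopies can be far more flexible. Building on \cite{HS}, Hedicke \cite{Hedicke} recently found an overtwisted $3$-sphere that carries a contractible positive loop, as well as a contactomorphism without translated points.

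Arlove and Cant \cite[Question 9]{AC} asked whether every isotopy $(\varphi_t)_{t\geq0}$ that is \textit{uniformly positive}, meaning $\inf h>0$, has a discriminant point at some time $t>0$. They call this statement the \textit{non-autonomous Weinstein conjecture} and prove it, by Floer theory, for certain hypertight manifolds. Overtwisted manifolds are neither hypertight nor fillable, so contact Hamiltonian Floer theory is not available for them. Our main result is that the conjecture holds nevertheless.

\begin{theorem}\label{thm_main}
Let $(M,\ker\alpha)$ be a closed overtwisted contact manifold. There is a constant $A(\alpha)$ such that every positive contact isotopy $(\varphi_t)_{t\in[0,T]}$ with
\[
\int_0^T\min_M h_t\,dt>A(\alpha)
\]
has a contractible discriminant point at some time $t\in(0,T]$. In particular, the non-autonomous Weinstein conjecture holds for all closed overtwisted contact manifolds.
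\end{theorem}

\begin{remark}
\begin{enumerate}
\item Isotopies lift to covers, so the conclusion also holds if a finite cover of $M$ is overtwisted. Since $3$-manifold groups are residually finite, this includes all closed contact $3$-manifolds that are not universally tight.
\item The path has to start at the identity. Composing Hedicke's contactomorphism with a suitable Reeb flow gives an infinite uniformly positive path that never has a discriminant point.
\item Discriminant points are the intersections of the Legendrian graph of $\varphi_t$ with the diagonal in $M\times M\times\R$. The complement of any compact subset of this manifold is overtwisted \cite{dPN}. Thus the link formed by the two Legendrians is loose, and the theorem does not come from its rigidity.
\end{enumerate}
\end{remark}

The second result involves no constant. It says that overtwisted discs have an intersection property.

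\begin{theorem}\label{thm_displace}
Let $(\varphi_t)_{t\in[0,T]}$ be a positive contact isotopy of a closed contact manifold. If $\varphi_T(\Delta)\cap\Delta=\emptyset$ for some overtwisted disc $\Delta$, then there is a contractible discriminant point at some time $t\in(0,T]$.
\end{theorem}

For example, a Reeb flow that displaces an overtwisted disc in time $T$ has a contractible closed orbit of period at most $T$.

We deduce Theorem \ref{thm_main} from a tightness criterion that holds for every $M$.

\begin{theorem}\label{thm_tight}
Let $(\varphi_t)_{t\in[0,T]}$ be a positive contact isotopy of a closed contact manifold $(M,\ker\alpha)$, without contractible discriminant points for $t\in(0,T]$. Then
\[
\Omega_h:=\{(x,\tau,p)\in M\times\R^2\mid 0<\tau<T,\ 0<p<h_\tau(x)\},
\]
with the contact form $\alpha-p\,d\tau$, is tight.
\end{theorem}

Domains of this kind appear in \cite{EKP} and in the proof by Casals, Presas and Sandon \cite{CPS} that positive loops on overtwisted $3$-manifolds cannot be small. Products of $M$ with sufficiently small discs are tight by \cite{HMP}. According to \cite{dPN}, Ajij, Eliashberg, Mj, Pancholi and Polterovich have announced lower bounds for the size of overtwisted products. The point of Theorem \ref{thm_tight} is that $h$ depends on time and that nothing is assumed about the iterates $\varphi_t^k$, $k\geq2$.

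A \textit{translated point} of a contactomorphism $\varphi$, for a contact form with Reeb flow $(\psi_s)$, is a discriminant point of $\psi_s\varphi$ for some $s\in\R$, see \cite{Sandon}. The following statement limits where examples like those of \cite{Cant,Hedicke} can occur.

\begin{cor}\label{cor_translated}
Let $M$ be closed and overtwisted, and let $(\varphi_t)_{t\in[0,T]}$ be a positive isotopy without contractible discriminant points for $t\in(0,T]$. Then $\varphi_T$ has a translated point with respect to every contact form.
\end{cor}

\subsection*{Outline of the proof of Theorem \ref{thm_main}}
A long positive isotopy has an overtwisted domain $\Omega_h$ by \cite{CMP}, so we have to prove Theorem \ref{thm_tight}. The isotopy determines a Reeb flow on $M\times\C$ that follows $\varphi_s$ during each turn around the origin, where $s$ changes very slowly with the distance from the origin. Slow interpolations of this type are familiar from contact Floer theory, compare \cite{UZ}. Our hypothesis excludes closed orbits that turn once. It says nothing about orbits that turn $k\geq2$ times, and these are the main difficulty.

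To deal with them we replace $\C$ by $\C^N$, fibred over $\C$ by $w\mapsto w_1^2+\dots+w_N^2$, and work in a thin neighbourhood of the vanishing spheres. Overtwistedness survives, because a plastikstufe times a vanishing sphere is again a plastikstufe. On the other hand, the degree of an orbit that turns at least twice drops with each added dimension. For large $N$, no orbit of small action can bound the finite energy plane that the plastikstufe produces.

\section{Background}

\subsection{Contact Hamiltonians and discriminant points}\label{sec_ham}

Let $R$ be the Reeb vector field of $\alpha$. For a function $h$ we define $Z_h\in\xi$ by $\iota_{Z_h}d\alpha=dh(R)\alpha-dh$. Its value at a point depends only on $dh$ at that point, linearly, and $dh(Z_h)=0$. The contact vector field of $h$ is $X_h=hR+Z_h$. If $h>0$, it is the Reeb vector field of $\alpha/h$. The flow $\psi_t$ of a Hamiltonian $h_t$ satisfies
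\begin{equation}\label{eq_conf}
\psi_t^*\alpha=\exp\Big(\int_0^t dh_s(R)\circ\psi_s\,ds\Big)\alpha .
\end{equation}

Since $M$ is compact, the absence of contractible discriminant points at the end of a path is an open condition for uniform $C^1$-convergence of paths. By Gronwall's inequality, paths converge in this sense if their Hamiltonians converge in $L^1([0,1],C^3(M))$.

We fix a Riemannian metric on $M$.

\begin{lemma}\label{lem_short}
For each $c>0$ there is $\ell>0$ such that every non-constant closed curve $x$ in $M$ with $\alpha(\dot x)\geq c|\dot x|$ is longer than $\ell$.
\end{lemma}

\begin{proof}
A closed curve of small length $l$ bounds a disc of area $O(l^2)$. Stokes' theorem gives $cl\leq\int_x\alpha=O(l^2)$.
\end{proof}

\subsection{Overtwisted contact manifolds}\label{sec_ot}

We use overtwistedness in the sense of \cite{Eliashberg,BEM}. In cylindrical coordinates on $\R^3$, let $\alpha_{\mathrm{ot}}=\cos r\,dz+r\sin r\,d\theta$ and $D_{\mathrm{ot}}=\{z=0,\ r\leq\pi\}$. Let $S$ be a closed manifold. A \textit{plastikstufe} \cite{Nie} is the image of $D_{\mathrm{ot}}\times S$ under a codimension zero contact embedding of a neighbourhood of this set in $(\R^3\times T^*S,\ker(\alpha_{\mathrm{ot}}+\lambda_{\mathrm{can}}))$.

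Let $\lambda_0=\frac12\sum(a_j\,db_j-b_j\,da_j)$ be the radial Liouville form on $\C^N$, where $w_j=a_j+ib_j$. Let $D(A)\subset\C$ be the disc of area $A$ around $0$. We need two facts.
\begin{enumerate}
\item[(O1)] Every overtwisted contact manifold contains a plastikstufe that lies in a smoothly embedded open ball \cite{BEM}, \cite[Theorem 1.1]{CMP}.
\item[(O2)] If $(M,\ker\alpha)$ is overtwisted, then so is $(M\times D(A),\ker(\alpha+\lambda_0))$ for sufficiently large $A$ \cite[Section 3]{CMP}.
\end{enumerate}
We define $A(\alpha)$ to be the infimum of the numbers $A$ as in (O2).

The next lemma is a case of the coisotropic neighbourhood theorem.

\begin{lemma}\label{lem_product}
Let $(B,\ker\alpha_B)$ be a contact manifold containing a plastikstufe $\PS$, let $\Sigma$ be a closed manifold, and let $(Y,\ker\beta)$ be a contact manifold of dimension $\dim B+2\dim\Sigma$. Let $\iota\colon B\times\Sigma\to Y$ be an embedding such that $\iota^*\beta$ is a positive function times $\alpha_B$. Then $\iota(\PS\times\Sigma)$ is a plastikstufe.
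\end{lemma}

\begin{proof}
Rescale $\beta$ so that $\iota^*\beta=\alpha_B$ near $\PS\times\Sigma$. Then $T\Sigma$ is a Lagrangian subbundle of the symplectic complement of $\ker\alpha_B$ in $\ker\beta$. A Lagrangian complement of $T\Sigma$ is a normal bundle of $\iota$, and $d\beta$ identifies it with $T^*\Sigma$. So $\iota$ extends to a neighbourhood of $\PS\times\Sigma$ in $B\times T^*\Sigma$ in such a way that, along $B\times\Sigma$, the forms $\iota^*\beta$ and $\alpha_B+\lambda_{\mathrm{can}}$ agree and their differentials agree on the common kernel. Gray's argument for the linear interpolation makes $\iota$ a contact embedding without changing it on $B\times\Sigma$.
\end{proof}

\subsection{Indices and finite energy planes}\label{sec_index}

Let $\mu$ be the Conley--Zehnder index of non-degenerate paths in $\mathrm{Sp}(2d)$ starting at the identity. For an arbitrary such path, let $\mu^+$ be the upper limit of $\mu$ over its non-degenerate approximations. Then $\mu^+$ is additive under direct sums and differs from the mean index by at most $d$. The mean index of the solution of $\dot\Psi=A\Psi$ is at most $C(1+\int|A|\,dt)$, with $C$ depending only on $d$. See \cite{Long} for these facts.

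For a non-degenerate path $\Psi$ in $\mathrm{Sp}(2)$, the total angles swept out by the curves $\Psi(t)z$, $z\in\C\setminus0$, divided by $2\pi$, fill an interval $I$ of length less than $1/2$. One has $\mu=2j$ if $I$ contains the integer $j$, and $\mu=2j+1$ if $I\subset(j,j+1)$. Hence, if $\Psi$ is any path in $\mathrm{Sp}(2)$ and some $\Psi(t)z$ sweeps out the angle $2\pi\omega$, then
\begin{equation}\label{eq_sp2}
\mu^+(\Psi)\leq2\omega+1,\qquad\text{and}\qquad\mu^+(\Psi)\leq-2\ \text{ if }\omega<-1 .
\end{equation}

A trivialization of the complex determinant line of a contact structure assigns an index $\mu^+(\gamma)$ to every closed Reeb orbit $\gamma$. Our analytic input is the theorem of Albers and Hofer \cite{AH}, together with the bounds on period and index that its proof provides. We recall the argument to show where these bounds come from.

\begin{prop}\label{prop_plane}
Let $(X,\zeta=\ker\beta)$ be a closed contact manifold of dimension $2d+1\geq5$, with a trivialization of $\det_\C\zeta$ and a plastikstufe $\PS$. There is $E>0$ with the following property. If $c>0$ and $a\colon X\to(0,\infty)$ is a smooth function with $a<c$ on $\PS$, then $a\beta$ has a contractible closed Reeb orbit $\gamma$ of period at most $cE$ with
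\[
\mu^+(\gamma)+d-2\geq1 .
\]
\end{prop}

\begin{proof}
By approximation and the Arzel\`a--Ascoli theorem we may assume that $a\beta$ is non-degenerate. Replacing $\beta$ by another contact form only changes $E$. We use the analysis of holomorphic discs with boundary on $\PS$ from \cite{Nie,AH}. For the present version of $\PS$, whose boundary is singular, see \cite{NR,MNW}.

Choose $\beta$ to fit the local models used there near $\{0\}\times S$ and $\partial\PS$. Choose a function $a'>a$ with $a'=c$ near $\PS$, and consider
\[
W=\{(r,x)\in(0,\infty)\times X\mid r\leq a'(x)\}
\]
with the symplectic form $d(r\beta)$. Let $J$ be a tame almost complex structure on $W$ for which $\partial W$ is convex with complex tangencies $\zeta$, and which agrees with the local models dilated by $c$. On $\{r\leq a\}$ let $J$ be a generic cylindrical structure for $a\beta$, and let it be generic elsewhere.

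A Bishop family of $J$-holomorphic discs with boundary on $\PS\subset\partial W$ emanates from $\{0\}\times S$. Along the boundary of every disc in its moduli space, the angle $\theta$ increases monotonically by $2\pi$. The restriction of $\beta$ to $\PS$ is a multiple of $d\theta$. So by Stokes' theorem all these discs have area at most $cE$, where $E=2\pi\max_{\PS}|\beta(\partial_\theta)|$.

Sphere bubbles are excluded by exactness, and disc bubbles because the boundaries wind only once. If all discs stayed in a compact part of $W$, the argument for the non-fillability of a plastikstufe would give a contradiction. Thus some sequence of discs enters the negative end arbitrarily far. By \cite{BEHWZ} its limit contains a finite energy plane in the symplectization of $a\beta$, asymptotic to an orbit of period at most $cE$.

This plane covers a somewhere injective plane \cite{HWZ}. Let $\gamma$ be the asymptotic orbit of the latter. The Fredholm index of that plane is $\mu(\gamma)+d-2$, and it is at least $1$ because $J$ is generic and cylindrical \cite{Dragnev}.
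\end{proof}

\section{Proofs}

In Sections \ref{sec_family}--\ref{sec_nops} we fix a positive isotopy $(\varphi_t)_{t\in[0,1]}$ of $M$, with Hamiltonian $h$, that has no contractible discriminant points for $t\in(0,1]$. We shall choose constants in the order
\[
b,\qquad(\eta,u_0),\qquad\delta,\qquad N,\qquad L .
\]

\subsection{A monotone family of Hamiltonians}\label{sec_family}

Fix a smooth non-decreasing function $\rho$ with $\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[1,\infty)$. For $0<b<1/4$, $s\geq0$ and $\tau\in[0,1]$ put
\begin{gather*}
\chi_s(\tau)=\rho\Big(\frac{\tau-b}{b}\Big)\,\rho\Big(\frac{1-b-\tau}{b}\Big)\,\rho\Big(\frac{s-\tau}{b}\Big),\\
g^s_\tau(x)=bs+\chi_s(\tau)h_\tau(x).
\end{gather*}
Then $g^s_\tau(x)$ is a smooth function of $(x,\tau,s)\in M\times\R/\Z\times[0,\infty)$, and
\begin{equation}\label{eq_g}
\partial_sg^s\geq b,\qquad g^s=bs\ \text{ for }s\leq b,\qquad g^1_\tau>h_\tau\ \text{ for }\tau\in[2b,1-2b].
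\end{equation}

\begin{lemma}\label{lem_family}
If $b$ is sufficiently small, then for every $s\in(0,3]$ the flow of $g^s$ has no contractible discriminant point at time $\tau=1$.
\end{lemma}

\begin{proof}
The vector field of $g^s_\tau$ is $bsR+\chi_s(\tau)X_{h_\tau}$, and $\int\chi_s\leq s$. So its trajectories over $[0,1]$ are non-constant, have length at most $Cs$ and satisfy $\alpha(\dot x)\geq c|\dot x|$, with $c,C>0$ independent of $b$ and $s$. By Lemma \ref{lem_short} there is $s_0>0$, independent of $b$, such that the time-one map has no fixed points for $0<s\leq s_0$.

As $b\to0$, the Hamiltonian $g^s$ converges in $L^1([0,1],C^3(M))$ to $h$ times the indicator function of $[0,\min(s,1)]$, uniformly in $s\in[s_0,3]$. The limit generates the path $\tau\mapsto\varphi_{\min(\tau,s)}$. The claim follows from the openness noted in Section \ref{sec_ham} and the compactness of $[s_0,3]$.
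\end{proof}

By \eqref{eq_g} there is a smooth function $\sigma\colon M\times\R/\Z\times[0,\infty)\to[0,\infty)$ defined by
\[
\sigma(x,\tau,p)=s\iff p=g^s_\tau(x).
\]
We write $\sigma_\tau$ and $\sigma_p$ for its partial derivatives. We have $\sigma=p/b$ for $p\leq b^2$, and $\sigma_p\geq c_0>0$ on the compact set $\{\sigma\leq3\}$.

\subsection{A Reeb flow on a thickening of $M$}\label{sec_flow}

We first make the determinant line trivial. Let $Q\to M$ be the unit circle bundle of $\det_\C\xi$, with connection form $\vartheta$ and generator $\partial_\vartheta$. For small $y_*>0$, the form $\hat\alpha=\alpha+y\vartheta$ is a contact form on
\[
\hat M=Q\times(-y_*,y_*),
\]
where $y$ is the last coordinate. Let $\pr\colon\hat M\to M$ be the projection. We have $\ker\hat\alpha\cong\pr^*\xi\oplus\C$, so the determinant line of $\ker\hat\alpha$ is trivial. We fix a trivialization.

Write $\hat R$ and $\hat Z$ for the vector fields of Section \ref{sec_ham} on $\hat M$. Then $dy(\hat R)=0$ and $\hat Z_y=\partial_\vartheta-y\hat R$. Along $\{y=0\}$, the field $\hat R$ projects to $R$, and $\hat Z_{H\circ\pr}$ projects to $Z_H$ for every function $H$ on $M$.

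On $\C^N$, $N\geq2$, consider the $\mathrm O(N)$-invariant functions
\[
f=\sum_jw_j^2,\qquad p=\frac\pi2|w|^2,\qquad m=|w|^4-|f|^2\geq0 .
\]
Where $f\neq0$, define $\tau\in\R/\Z$ by $f=|f|e^{-2\pi i\tau}$. A direct computation gives
\begin{equation}\label{eq_grad}
i\nabla p=i\pi w,\qquad i\nabla\tau=\frac{\bar w}{\pi\bar f},\qquad i\nabla m=4i\big(|w|^2w-f\bar w\big).
\end{equation}
In particular $d\tau(i\nabla p)=-1$, $dp(i\nabla\tau)=1$, and $i\nabla m$ preserves $p$ and $f$.

Put $u=m+y^2$. Let $u_0>0$ satisfy $u_0<y_*^2$ and $\frac\pi2\sqrt{u_0}<b^2$, and set
\[
Y_N=\{u<u_0\}\subset\hat M\times\C^N,\qquad\beta=\hat\alpha+\lambda_0 .
\]
The determinant line of $\ker\beta\cong\ker\hat\alpha\oplus\C^N$ carries the product trivialization. At the points of $Y_N$ with $f=0$ we have $p=\frac\pi2\sqrt m<b^2$, and near them $\sigma=p/b$ does not involve $\tau$. Hence $\sigma(x,\tau,p)$ is a smooth function on all of $Y_N$, where $x$ denotes the projection to $M$.

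Given $\eta>0$, choose $\delta>0$ with $\eta\log(1+u_0/\delta)>3$ and define
\[
F=\sigma+\eta\log(1+u/\delta),\qquad K_N=\{F\leq3\}\subset Y_N .
\]
The set $K_N$ is compact. We study the contact forms $\lambda_L=e^{LF}\beta$ for $L\geq1$. Their Reeb vector fields are $Le^{-LF}V_L$, where
\[
V_L=-Z_F+L^{-1}\hat R
\]
and $Z_F$ is taken with respect to $\beta$.

For any function $H$ on $Y_N$ one checks from the definition that
\[
Z_H=\hat Z_H+dH(\hat R)\,\tfrac w2+i\nabla_wH-dH(\tfrac w2)\,\hat R,
\]
where $\frac w2$ is the Liouville vector field of $\C^N$ and $\hat Z_H$ is computed with $w$ fixed. Put
\[
\nu=\frac\eta{\delta+u}>0,\qquad\kappa=2\nu u+\frac1L\in\Big(0,\,2\eta+\frac1L\Big].
\]
Since $m$ is homogeneous of degree $4$, the flow of $V_L$ on $(\hat x,w)\in Y_N$ is given by
\begin{align}
\dot{\hat x}&=-\hat Z_\sigma+(p\sigma_p+\kappa)\hat R-2\nu y\,\partial_\vartheta,\label{eq_x}\\
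\dot w&=-\tfrac12d\sigma(\hat R)\,w-i\pi\sigma_pw-\frac{\sigma_\tau}{\pi\bar f}\,\bar w-4i\nu\big(|w|^2w-f\bar w\big).\label{eq_w}
\end{align}
The term with $\sigma_\tau$ is absent near $\{f=0\}$. Along trajectories we have
\begin{equation}\label{eq_slow}
\dot\sigma=\kappa\,d\sigma(\hat R),\qquad\dot F=L^{-1}d\sigma(\hat R),
\end{equation}
and, where $f\neq0$,
\begin{equation}\label{eq_red}
\dot x=d\pr\big(-\hat Z_\sigma+(p\sigma_p+\kappa)\hat R\big),\qquad\dot\tau=\sigma_p,\qquad\dot p=-p\,d\sigma(\hat R)-\sigma_\tau .
\end{equation}
The possibly large coefficient $\nu$ enters \eqref{eq_red} only through the small quantity $\kappa$. This is the reason for the logarithm in $F$.

Equation \eqref{eq_w} shows that $Y_2=Y_N\cap\{w_3=\dots=w_N=0\}$ is invariant, and that the flow on it does not depend on $N$. The real and imaginary parts of $w$ span at most a plane in $\R^N$. So the symmetry group $\mathrm O(N)$ moves every trajectory into $Y_2$.

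\subsection{Closed orbits turn at least twice}

Let $\gamma$ be a closed, possibly multiply covered, orbit of $V_L$ in $K_N$, with period $T_\gamma$ as an orbit of $V_L$. Define
\[
k(\gamma)=\int_0^{T_\gamma}\sigma_p(\gamma(t))\,dt\geq c_0T_\gamma .
\]
Near $\{f=0\}$ we have $\dot f=-2\pi if/b$. So $f$ vanishes on $\gamma$ either identically or nowhere. In the second case $k(\gamma)$ is a positive integer, the degree of $\tau\circ\gamma$. We call $\gamma$ \textit{admissible} if its projection to $M$ is contractible.

\begin{lemma}\label{lem_twice}
For every sufficiently small $b$ there are $\eta$, $u_0$ and $L_0$ such that the following holds for all $\delta$ as above, all $N\geq2$ and all $L\geq L_0$. Every admissible closed orbit $\gamma$ in $K_N$ has $k(\gamma)\geq2$, and $k(\gamma)>2$ if $f$ vanishes on $\gamma$.
\end{lemma}

\begin{proof}
We may assume that $N=2$. If the claim fails for some $b$, there are parameters with $\eta,u_0,1/L\to0$ and admissible orbits $\gamma_j$, each of which satisfies either $f\neq0$ and $k=1$, or $f=0$ and $k\leq2$. Their periods are at most $2/c_0$. Along them $y\to0$ and $\kappa\to0$ uniformly. By \eqref{eq_slow}, after passing to a subsequence, $\sigma\circ\gamma_j$ converges uniformly to a constant $s\in[0,3]$.

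Suppose that $s<b$. For large $j$ the orbit lies in the region where $\sigma=p/b$. Its period is then $bk(\gamma_j)\leq2b$, and by \eqref{eq_x}
\[
\dot x=(\sigma+\kappa)\,d\pr(\hat R),\qquad0<\sigma+\kappa\leq2b .
\]
Moreover $d\pr(\hat R)\to R$. So the projection of $\gamma_j$ to $M$ is a non-constant closed curve of length at most $Cb^2$ with $\alpha(\dot x)\geq c|\dot x|$, where $c$ and $C$ depend only on $\alpha$ and the metric. For small $b$ this contradicts Lemma \ref{lem_short}.

Suppose that $s\geq b$. On an orbit with $f=0$ we would have $\sigma=p/b\leq\frac\pi{2b}\sqrt{u_0}\to0$. Hence $f\neq0$ on $\gamma_j$ and $k(\gamma_j)=1$ for large $j$. The right-hand sides of \eqref{eq_red} are uniformly bounded. So a subsequence of the curves $(x,\tau,p)\circ\gamma_j$ converges to a closed curve in $\{\sigma=s\}$, along which $\tau$ has degree one and
\[
\dot x=-Z_\sigma+p\sigma_pR,\qquad\dot\tau=\sigma_p .
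\]
Here $Z_\sigma$ is computed on $M$ with $\tau$ and $p$ fixed. On $\{\sigma=s\}$ we have $p=g^s_\tau$ and $d_x\sigma=-\sigma_p\,d_xg^s_\tau$. Therefore
\[
\frac{dx}{d\tau}=Z_{g^s_\tau}+g^s_\tau R=X_{g^s_\tau},
\]
and $x(\tau)$ is a $1$-periodic trajectory of $g^s$. It is contractible, being a uniform limit of contractible loops.

Since $F$ is periodic along $\gamma_j$, the second equation in \eqref{eq_slow} gives $\int_{\gamma_j}d\sigma(\hat R)\,dt=0$. In the limit this becomes $\int_0^1dg^s_\tau(R)(x(\tau))\,d\tau=0$. By \eqref{eq_conf}, the point $x(0)$ is a contractible discriminant point of the time-one map of $g^s$. This contradicts Lemma \ref{lem_family}.
\end{proof}

From now on $b$, $\eta$, $u_0$, $L_0$ and $\delta$ are fixed as in Lemma \ref{lem_twice}.

\subsection{Estimating the index}

We treat the directions tangent and normal to $Y_2$ separately.

\begin{lemma}\label{lem_tangent}
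There is $C_1$, independent of $L\geq L_0$, such that every admissible closed orbit $\gamma$ in $K_2$, regarded as a Reeb orbit of $(Y_2,\lambda_L)$, satisfies $\mu^+(\gamma)\leq C_1k(\gamma)$.
\end{lemma}

\begin{proof}
On the symplectization $((0,\infty)\times Y_2,d(r\beta))$ consider
\[
G=r\big(L^{-1}\log r-F\big).
\]
Its zero set is the graph $r=e^{LF}$ of $\lambda_L$. On this set the Hamiltonian vector field $X_G$ projects to $V_L$, so $\gamma$ lifts to a closed orbit of $X_G$.

The linearized flow of $X_G$ along this orbit preserves $X_G$ and $dG$. It induces the linearized Reeb flow, up to a change of time, on $\ker dG/\R X_G\cong\ker\beta$. In a frame consisting of $X_G$, a frame of $\ker\beta$ and $r\partial_r$, it is block triangular and its first and last diagonal entries are positive. So the two linearized flows have the same mean index.

Let $(r_1,z_1)$ be a point of $\{G=0\}$ with $z_1\in K_2$. The dilation $r\mapsto r_1r$ pulls $X_G$ back to the Hamiltonian vector field of
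\[
r\big(L^{-1}\log r+F(z_1)-F\big).
\]
The $2$-jet of this function at $(1,z_1)$ is bounded uniformly in $z_1\in K_2$ and $L\geq1$.

Fix a compatible almost complex structure and a unitary connection on the symplectization, both invariant under dilations. By the preceding paragraph, in a parallel unitary frame along the orbit the linearized flow solves $\dot\Psi=A\Psi$ with $|A|\leq C$. For the same reason, the determinant of this frame rotates with speed at most $C$ relative to the fixed trivialization. Here $C$ is independent of $L$ and $\gamma$.

Multiplying the frame by a path of unitary matrices of length at most $C'(1+T_\gamma)$, we obtain a periodic frame in the homotopy class prescribed by the trivialization. Section \ref{sec_index} now gives $\mu^+(\gamma)\leq C''(1+T_\gamma)$. Finally, $T_\gamma\leq k(\gamma)/c_0$ and $k(\gamma)\geq2$.
\end{proof}

\begin{lemma}\label{lem_negative}
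Write $\dim Y_N=2d+1$, so that $d=n+1+N$. If $N>3(C_1+n+1)+2$ and $L\geq L_0$, then every admissible closed orbit $\gamma$ in $K_N$ satisfies
\[
\mu^+(\gamma)+d-2<0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma\subset Y_2$. Put $k=k(\gamma)$. Along $\gamma$, the contact structure of $Y_N$ is the sum of that of $Y_2$ and $\C^{N-2}$. By \eqref{eq_w}, the linearized flow is the direct sum of the one in $Y_2$ and $N-2$ copies of the flow of
\[
\dot z=-\tfrac12d\sigma(\hat R)\,z-i\pi\sigma_pz-\frac{\sigma_\tau}{\pi\bar f}\,\bar z-4i\nu\big(|w|^2z-f\bar z\big),\qquad z\in\C,
\]
with coefficients evaluated along $\gamma$. Multiplying by a positive function, which does not change angles, turns this flow into a path $\Psi$ in $\mathrm{Sp}(2)$.

We claim that some solution sweeps out an angle $2\pi\omega$ with
\begin{equation}\label{eq_omega}
\omega\leq-k/2\qquad\text{and}\qquad\omega<-1 .
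\end{equation}
If $f=0$ on $\gamma$, the equation is $\dot z=-i(\pi\sigma_p+4\nu|w|^2)z$. Then $\omega\leq-k/2$, and $k>2$ by Lemma \ref{lem_twice}.

If $f\neq0$ on $\gamma$, lift $\tau$ to a real function and substitute $z=e^{-i\pi\tau}q$. Using $\dot\tau=\sigma_p$ we find
\[
\dot q=-\tfrac12d\sigma(\hat R)\,q-\frac{\sigma_\tau}{\pi|f|}\,\bar q-4i\nu\big(|w|^2q-|f|\bar q\big).
\]
Whenever $q\neq0$ is purely imaginary, this gives
\[
\frac d{dt}\arg q=-4\nu\big(|w|^2+|f|\big)<0 .
\]
So the solution with $q(0)=i$ has $\arg q(t)<\pi/2$ for all $t>0$, where $\arg q$ is the continuous argument. Hence $z$ sweeps out an angle strictly less than $-\pi k$. Since $k\geq2$, this proves \eqref{eq_omega}.

By \eqref{eq_sp2} and \eqref{eq_omega},
\[
\mu^+(\Psi)+1\leq\min(-1,\,2-k)\leq-k/3 .
\]
Together with Lemma \ref{lem_tangent} we obtain
\begin{align*}
\mu^+(\gamma)+d-2&\leq C_1k+(n+1)+(N-2)\big(\mu^+(\Psi)+1\big)\\
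&\leq k\Big(C_1+n+1-\frac{N-2}3\Big)<0 .\qedhere
\end{align*}
\end{proof}

\subsection{Excluding a plastikstufe}\label{sec_nops}

We fix $N$ as in Lemma \ref{lem_negative}. In the next proof, closed orbits of small action are confined by making the contact form very large away from the plastikstufe. A similar device is used in \cite{dPN}.

\begin{prop}\label{prop_nops}
The open set $\{F<1\}\subset Y_N$ contains no plastikstufe.
\end{prop}

\begin{proof}
Suppose that it contains a plastikstufe $\PS$. We first pass to a closed manifold.

Let $K'\subset Y_N$ be a compact domain with smooth boundary that contains $K_N$ in its interior. Let $X$ be the smoothed boundary of $[1,2]\times K'$ in the symplectization. Its complex tangencies form an almost contact structure, which is $\ker\beta$ near $\{2\}\times K_N\cong K_N$. By \cite[Theorem 1.1]{BEM} it is homotopic, relative to a neighbourhood of $K_N$, to a contact structure $\zeta$ on $X$.

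By construction, the trivialization of the determinant line extends from $K_N$ to $X$. The projection $K_N\to M$ extends to $X$ as well. Thus a closed orbit in $K_N$ that is contractible in $X$ is admissible. Extend $\beta$ from $K_N$ to a contact form for $\zeta$, and extend $F$ so that $F>2$ outside $K_N$. Then $\lambda_L=e^{LF}\beta$ and $V_L=-Z_F+L^{-1}R_\beta$ are defined on $X$.

We have $e^{LF}<e^L$ on $\PS$. By Proposition \ref{prop_plane} there is $E$, independent of $L$, such that $\lambda_L$ has a contractible closed Reeb orbit $\gamma_L$ with
\begin{equation}\label{eq_orbit}
\int_{\gamma_L}\lambda_L\leq Ee^L,\qquad\mu^+(\gamma_L)+d-2\geq1 .
\end{equation}

The vector fields $V_L$, $L\geq1$, are uniformly bounded in $C^1$. By Yorke's estimate \cite{Yorke}, the periods of their non-constant closed orbits are at least some $T_0>0$ independent of $L$. Along any trajectory of $V_L$ we have
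\[
\Big|\frac d{dt}(LF)\Big|=|dF(R_\beta)|\leq C,\qquad\lambda_L(V_L)=L^{-1}e^{LF}.
\]
If $\gamma_L$ meets $\{F\geq2\}$, it follows that
\[
\int_{\gamma_L}\lambda_L\geq T_0\,L^{-1}e^{2L-CT_0}.
\]
For large $L$ this exceeds $Ee^L$. So for large $L$ the orbit $\gamma_L$ lies in $K_N$ and is admissible. Then \eqref{eq_orbit} contradicts Lemma \ref{lem_negative}.
\end{proof}

\subsection{Proofs of the theorems}

Rescaling time changes $\Omega_h$ by a strict contactomorphism, so we may assume $T=1$ in Theorems \ref{thm_displace} and \ref{thm_tight}. Proposition \ref{prop_nops} holds for every sufficiently small $b$, with the other constants depending on $b$.

We shall use points of $\C^N$ of the form $w=e^{-i\pi\tau}v$ with $v\in\R^N$. They satisfy
\begin{equation}\label{eq_cone}
m=0,\qquad f=|v|^2e^{-2\pi i\tau},\qquad p=\tfrac\pi2|v|^2,
\end{equation}
and $\lambda_0$ pulls back to $-p\,d\tau$ under the map $(\tau,v)\mapsto w$.

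\begin{proof}[Proof of Theorem \ref{thm_tight}]
Suppose that $\Omega_h$ is overtwisted. By (O1) there is a relatively compact open ball $B\subset\Omega_h$ containing a plastikstufe. Take $b$ so small that $2b<\tau<1-2b$ on $B$. The map
\[
B\times S^{N-1}\to M\times\C^N,\qquad(x,\tau,p,v)\mapsto\Big(x,\sqrt{2p/\pi}\;e^{-i\pi\tau}v\Big)
\]
is an embedding, and it pulls $\alpha+\lambda_0$ back to $\alpha-p\,d\tau$.

The bundle $Q$ is trivial over $B$. So the preimage of this submanifold in $\{y=0\}\subset Y_N$ is a copy of $B\times S^{N-1}\times S^1$ on which $\beta=\alpha-p\,d\tau$. On it we have $u=0$, and $p<h_\tau<g^1_\tau$ by \eqref{eq_g}. Hence $F<1$ there. Since $\dim Y_N=\dim B+2N$, Lemma \ref{lem_product} gives a plastikstufe in $\{F<1\}$. This contradicts Proposition \ref{prop_nops}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose $A$ with $A(\alpha)<A<\int_0^T\min h_t\,dt$. The planar domain
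\[
\{0<\tau<T,\ 0<p<\min_Mh_\tau\}
\]
is an open disc of area greater than $A$. So there is a symplectic embedding $j$ of $D(A)$ into it, and $j^*(-p\,d\tau)=\lambda_0+dH$ for some function $H$.

Let $(\psi_s)$ be the Reeb flow of $\alpha$. Then $(x,z)\mapsto(\psi_{-H(z)}(x),j(z))$ is a strict contact embedding of $(M\times D(A),\alpha+\lambda_0)$ into $\Omega_h$. Thus $\Omega_h$ is overtwisted, and Theorem \ref{thm_tight} yields a contractible discriminant point at some time in $(0,T]$.
\end{proof}

For Theorem \ref{thm_displace} we transport a plastikstufe along an immersed Lagrangian sphere, in the spirit of \cite{NP}. The displacement removes the double point.

\begin{proof}[Proof of Theorem \ref{thm_displace}]
Suppose that there is no contractible discriminant point for $t\in(0,1]$. Apply (O1) to a small neighbourhood of $\Delta$. This gives an open ball $B\subset M$ that contains a plastikstufe and satisfies $\varphi_1(\overline B)\cap\overline B=\emptyset$.

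Let $\tau\colon[-1,1]\to I=[2b,1-2b]$ be the increasing affine bijection. Choose a smooth function $a\colon[-1,1]\to(0,\infty)$ such that the function $\chi$ on $I$ defined by
\[
\chi(\tau(v_0))=(1-v_0^2)\,a(v_0)
\]
satisfies $\chi\leq1$ and $\int_I(1-\chi)\leq b$. Let $(\psi_\tau)_{\tau\in I}$ be the flow of $\chi h$ with $\psi_{2b}=\id$. As $b\to0$, the map $\psi_{1-2b}$ converges uniformly to $\varphi_1$. We take $b$ so small that it displaces $\overline B$.

Write the points of $S^N$ as $(v_0,v)\in\R\times\R^N$. With $\tau=\tau(v_0)$, define $\iota\colon B\times S^N\to M\times\C^N$ by
\[
\iota(x,v_0,v)=\Big(\psi_\tau(x),\ \sqrt{\tfrac2\pi\,a(v_0)\,h_\tau(\psi_\tau(x))}\;e^{-i\pi\tau}v\Big).
\]
Away from the poles $v=0$, one recovers $\tau$, $v/|v|$ and $x$ smoothly from the image point, by \eqref{eq_cone}. At the poles, $v$ is a chart and the square root is positive, so $\iota$ is an immersion there too. The two poles are mapped to the sets $B\times\{0\}$ and $\psi_{1-2b}(B)\times\{0\}$, which have disjoint closures. Hence $\iota$ is an embedding.

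On its image $m=0$ and $p=\chi h_\tau<g^1_\tau$. Moreover
\[
\iota^*(\alpha+\lambda_0)=\psi_\tau^*\alpha+\chi\,(h_\tau\circ\psi_\tau)\,d\tau-p\,d\tau=\psi_\tau^*\alpha,
\]
which is a positive function times $\alpha|_B$.

The first component of $\iota$ is homotopic to the projection to $B$, so the pull-back of $Q$ is trivial. The preimage of $\iota(B\times S^N)$ in $\{y=0\}\subset Y_N$ is therefore a copy of $B\times S^N\times S^1$, and it lies in $\{F<1\}$. Since $\dim Y_N=\dim B+2(N+1)$, Lemma \ref{lem_product} again contradicts Proposition \ref{prop_nops}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_translated}]
Suppose that $\varphi_T$ has no translated points for a contact form with Reeb flow $(\psi_s)$. Continue the isotopy by $\varphi_{T+s}=\psi_s\varphi_T$ for $s\in[0,S]$. The continued path has no contractible discriminant points at positive times. Choose $S$ so that the integral of the minimum of its Hamiltonian exceeds $A(\alpha)+1$.

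Remove the jump of the Hamiltonian by convex interpolation on $[T,T+\varepsilon]$. The new isotopy is positive, unchanged on $[0,T]$, and uniformly $C^1$-close to the old one on $[T,T+S]$. For small $\varepsilon$ it still has no contractible discriminant points at positive times. This contradicts Theorem \ref{thm_main}.
\end{proof}

\end{document}
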